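\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rH}{\mathrm{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\pmk}{\proj^1_k-\{0,1,\infty\}}
\newcommand{\dm}[1]{\delta_{#1}^{\operatorname{mod}2}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Conics and $3$-nilpotent obstructions]{On conics and $3$-nilpotent obstructions to $\pi_1$ sections for $\proj^1-\{0,1,\infty\}$}
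\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wickelgren's computation of Ellenberg's mod $2$, $3$-nilpotent obstruction for $\proj^1-\{0,1,\infty\}$ over $p$-adic fields. A rational point on a conic turns the obstruction into two linear equations in cup products, over any field of characteristic $0$. No Massey products and no formula for the Galois action on $\pi_1$ are needed. The proof also covers $p=2$, and gives a local-global principle over number fields.
\end{abstract}

\maketitle

\section{Introduction}

A rational point of a curve splits the map from the \'etale fundamental group to the absolute Galois group. A rational point of the Jacobian gives such a splitting only after the geometric fundamental group has been made abelian. Ellenberg \cite{E} proposed to test whether a point of the Jacobian lies on the curve by lifting its splitting through successive nilpotent quotients. This note concerns the $3$-nilpotent test, taken mod $2$, for $X=\pmk$.

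Let $k$ be a field of characteristic $0$ with absolute Galois group $G_k$, and let $\pi=\pi_1(X_{\kbar})$. The curve $X$ lies in its generalized Jacobian $\mathbb{G}_m\times\mathbb{G}_m$ by $t\mapsto(t,1-t)$. A point $(b,a)\in k^\ast\times k^\ast$ has a Kummer class in $\rH^1(G_k,\mu_4\times\mu_4)$. The conditions $\dm2(b,a)=0$ and $\dm3(b,a)=0$ say that this class lifts to certain finite $2$-nilpotent and $3$-nilpotent quotients of $\pi$, recalled in Section~\ref{sec:def}. Write $\{c\}\in\rH^1(G_k,\Z/2)$ for the class of $c\in k^\ast$. Our goal is the following result, which for $p$ odd is the main theorem of Wickelgren's paper \cite[\S12.5.4]{W}.

\medskip
\noindent\textbf{Theorem \ref{thm:local}.} {\em Let $k$ be a finite extension of $\Q_p$, and let $(b,a)\in k^\ast\times k^\ast$ satisfy $\dm2(b,a)=0$. Then $\dm3(b,a)\neq0$ exactly when at least one of these conditions is met:
\begin{itemize}
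\item $\{-b\}=0$ and $\{2\sqrt{-b}\}\cup\{a\}\neq0$;
\item $\{-a\}=0$ and $\{2\sqrt{-a}\}\cup\{b\}+\{2\}\cup\{a\}\neq0$;
\item $\{b\}=\{a\}$ and $\{2\sqrt b\sqrt a\}\cup\{a\}\neq0$.
\end{itemize}}
\medskip

The proof in \cite{W} starts from the Galois action on free generators of $\pi$. Commutator calculus produces cocycles for the obstruction, which are rewritten as triple Massey products and evaluated through identities for binomial coefficients of Kummer cocycles. The cocycles contain a monodromy term, whose value $(\chi^2-1)/24$, with $\chi$ the cyclotomic character, is drawn from work of Anderson, Coleman, Deligne, and Ihara--Kaneko--Yukinari. The Massey product method is carried to higher order in \cite{W2,W3}. We know of no other proof of the theorem.

Section~\ref{sec:conic} replaces these calculations by a look at the conic $bU^2+aW^2=1$, which covers the line by $t=bU^2$. The $3$-nilpotent cover of $X$ that defines $\dm3$ is geometrically an \emph{abelian} cover of this conic, of exponent $2$ and branched at six points. If $\dm2(b,a)=0$, the conic has a rational point $(u,w)$ with $uw\ne0$. That point supplies one section, and all the others differ from it by abelian cocycles. A single boundary map then shows that $\dm3(b,a)=0$ if and only if
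\[
\{\lambda\}\cup\{-b\}=\{u\}\cup\{a\},\qquad \{\lambda\}\cup\{-a\}=\{w\}\cup\{b\}
\]
for some $\lambda\in k^\ast$ (Proposition~\ref{prop:delta3}). The tools are Kummer theory and Hilbert 90.

Section~\ref{sec:eval} solves these equations. Over a local field, the three cases of the theorem are the three possible linear relations between $\{-b\}$ and $\{-a\}$, and the factors of $2$ come from $(r+s)^2=r^2+s^2+2rs$. Over a number field, the equations give a local-global principle for $\dm3$ (Corollary~\ref{cor:global}), as asked for in \cite[\S12.5.5]{W}. We do not use or reprove the Massey product formula of \cite[\S12.3]{W} for the integral obstruction.

Several ingredients have precedents. The use of local duality to isolate three cases is Wickelgren's. Proposition~\ref{prop:delta2} is part of Ellenberg's calculation of $\delta_2$, and we prove it by a standard descent argument, a form of which appears in \cite[\S2]{HW}. That paper also proves a local-global principle for a single triple Massey product, whereas $\dm3$ involves two with linked defining systems. Davis, Pries, Stojanoska and Wickelgren \cite{DPSW} study the homology of Fermat curves with Ellenberg's obstructions in view; our conic is a twisted Fermat curve of exponent $2$. Sections of $\Z/p$-metabelian quotients are used by Pop \cite{P}. Criteria given by quaternion symbols with a free parameter are familiar from embedding problems for small $2$-groups \cite{K,L}.

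\section{The mod $2$ obstructions to $\pi_1$ sections for $\pmk$}\label{sec:def}

Throughout, $k$ has characteristic $0$, and $b,a$ are elements of $k^\ast$. Cochains are continuous, and a section of a map of profinite groups is a continuous homomorphism splitting it. We fix notation in \ref{sub:cup}, and in \ref{sub:def} we state the obstructions in terms of field extensions.

\subsection{Kummer classes and cup products}\label{sub:cup}

The map $c\mapsto\{c\}$ identifies $k^\ast/(k^\ast)^2$ with the group $\rH^1(G_k,\Z/2)$ of characters $G_k\to\Z/2$. Abbreviate $\{c\}\cup\{d\}$ to $\{c,d\}$. This symbol is bilinear and symmetric. We use two classical facts, for which see \cite[XIV \S2]{LF} and \cite[II \S5.2]{GC}.
\begin{itemize}
\item[(A)] $\{c,d\}=0$ if and only if $cx^2+dy^2=z^2$ has a nonzero solution in $k^3$.
\item[(B)] If $k$ is a finite extension of $\Q_p$, then $\rH^1(G_k,\Z/2)$ is finite, $\rH^2(G_k,\Z/2)=\Z/2$, and the cup product is a perfect pairing.
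\end{itemize}

\subsection{Definition of $\dm2$ and $\dm3$}\label{sub:def}

Let $\Omega$ be the maximal extension of $\kbar(t)$ unramified over $X$ inside the Puiseux field $\bigcup_n\kbar((t^{1/n}))$. With the tangential base point $\overrightarrow{01}$, we have
\[
\pi_1(X)=\Gal(\Omega/k(t)),\qquad \pi=\Gal(\Omega/\kbar(t)).
\]
Letting $G_k$ act on Puiseux coefficients gives a section $s_0$ of $\pi_1(X)\to G_k$, and $G_k$ acts on $\pi$ by conjugation through $s_0$. The series $t^{1/4}$ and $(1-t)^{1/4}=1-t/4-\cdots$ are fixed by $s_0(G_k)$. The action of $\pi$ on them identifies $\pi^{\rm ab}/4$ with $\mu_4\times\mu_4$.

For a profinite group $H$, let $H^2$ be the closed subgroup generated by squares, so that $H/H^2$ is the largest elementary abelian $2$-quotient. The lower exponent $2$ central series of $\pi$ is
\[
\Phi_1=\pi,\qquad \Phi_{n+1}=\overline{[\pi,\Phi_n]\,\Phi_n^2}.
\]
Put $\Phi=\Phi_2=\pi^2$ and
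\[
Q_2=\pi/\Phi_3,\qquad Q_3=\pi/\Phi_4\Phi^2.
\]
There are $G_k$-equivariant surjections $Q_3\to Q_2\to\mu_4\times\mu_4$.

\begin{definition}\label{def:delta}
For $n=2,3$, write $\dm n(b,a)=0$ if the Kummer class of $(b,a)$ in $\rH^1(G_k,\mu_4\times\mu_4)$ comes from $\rH^1(G_k,Q_n)$, and $\dm n(b,a)\ne0$ if it does not.
\end{definition}

These are the conditions of \cite[\S12.5.1]{W}. There $\Phi_n$ is written $[\pi]^2_n$, and $\dm3(b,a)=0$ means that some lift of $(b,a)$ to $\rH^1(G_k,Q_2)$ is killed by the boundary map of the central extension $Q_3\to Q_2$. The classes killed by this map are those coming from $\rH^1(G_k,Q_3)$ \cite[I \S5.7]{GC}.

Let $L_n\subset\Omega$ be the field with $\Gal(L_n/\kbar(t))=Q_n$. It is Galois over $k(t)$. Fix $\xi,\eta\in L_2$ with
\[
b\xi^4=t,\qquad a\eta^4=1-t.
\]

\begin{lemma}\label{lem:sections}
We have $\dm n(b,a)=0$ if and only if $\Gal(L_n/k(t))\to G_k$ has a section whose image fixes $\xi$ and $\eta$.
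\end{lemma}

\begin{proof}
The sections are the maps $s(g)=c(g)s_0(g)$ with $c:G_k\to Q_n$ a cocycle. The image of $c$ in $\mu_4\times\mu_4$ is
\[
g\mapsto\left(\frac{s(g)\,t^{1/4}}{t^{1/4}},\ \frac{s(g)\,(1-t)^{1/4}}{(1-t)^{1/4}}\right).
\]
The cocycles in the Kummer class of $(b,a)$ are the maps $g\mapsto(g\beta/\beta,\,g\alpha/\alpha)$ with $\beta^4=b$ and $\alpha^4=a$. So $c$ lifts this class if and only if $s(G_k)$ fixes one of the pairs $(t^{1/4}/\beta,\,(1-t)^{1/4}/\alpha)$. Since $Q_n$ permutes these pairs transitively, we may conjugate $s$ to make the fixed pair $(\xi,\eta)$.
\end{proof}

\section{The obstructions $\dm2$ and $\dm3$ as conditions on a conic}\label{sec:conic}

Put $U=\xi^2$ and $W=\eta^2$. Then $K=k(U,W)$ is the function field of the smooth projective conic $C$ with affine equation
\[
bU^2+aW^2=1,
\]
and $K\kbar=\kbar(\sqrt t,\sqrt{1-t})$ is the fixed field of $\Phi$. We describe $\Gal(L_3/K\kbar)$ in \ref{sub:six}, find a point of $C$ in \ref{sub:d2}, and use it to compute $\dm3$ in \ref{sub:d3}.

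\subsection{Six points on the conic}\label{sub:six}

For $i=0,1,\infty$, let $D_i\subset C(\kbar)$ be the set of points where $t=bU^2$ takes the value $i$. Each $D_i$ has two elements:
\[
D_0=\{(0,\pm1/\sqrt a)\},\qquad D_1=\{(\pm1/\sqrt b,0)\},
\]
and $D_\infty$ consists of the points at infinity, where $W/U=\pm\sqrt{-b/a}$. Thus $G_k$ permutes $D_i$ through the character $\{d_i\}$, where
\[
(d_0,d_1,d_\infty)=(a,\,b,\,-ab).
\]
Viewing the $D_i$ as reduced divisors, we have
\begin{equation}\label{eq:div}
\dv U=D_0-D_\infty,\qquad \dv W=D_1-D_\infty.
\end{equation}

Let $D=D_0\cup D_1\cup D_\infty$, and set
\[
M=\Map(D,\Z/2)/\text{constants}.
\]
An element $m\in M$ can be evaluated, by linearity, on any divisor of even degree supported on $D$. Setting $N(m)=(m(D_0),m(D_1),m(D_\infty))$ gives an exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow M_0\longrightarrow M\xrightarrow{\ N\ }(\Z/2)^3\longrightarrow0,
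\end{equation}
where $M_0=(\Z/2)^3/\text{diagonal}$ consists of the classes of functions constant on each $D_i$. A permutation of $D$ preserving each $D_i$ acts trivially on both ends of \eqref{eq:ses}.

\begin{lemma}\label{lem:kummer}
There is an isomorphism $\Gal(L_3/K\kbar)\cong M$ under which
\[
m(\xi)=(-1)^{m(D_0-D_\infty)}\xi,\qquad m(\eta)=(-1)^{m(D_1-D_\infty)}\eta,
\]
and conjugation by $\pi_1(X)$ corresponds to its permutation action on the places $D$ of $K\kbar$.
\end{lemma}

\begin{proof}
As $C-D\to X$ is \'etale, a nonzero $\varphi\in K\kbar$ has a square root in $\Omega$ if and only if it has even order at every point outside $D$. Every divisor of degree $0$ on $C_{\kbar}\cong\proj^1_{\kbar}$ is principal. Hence $\varphi\mapsto\dv\varphi\bmod2$ identifies the group of these $\varphi$, modulo squares, with the degree $0$ part of $(\Z/2)[D]$. The dual of the latter group is $M$. The Kummer pairing, which is Galois equivariant, therefore gives $\Phi/\Phi^2\cong M$, with
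\[
m(\sqrt\varphi)=(-1)^{m(\dv\varphi\bmod 2)}\sqrt\varphi.
\]
By \eqref{eq:div}, the action on $\xi$ and $\eta$ is as stated.

Since $\pi$ acts trivially on $M/M_0$, the image of $\Phi_3$ in $M$ lies in $M_0$. Since $\pi$ acts trivially on $M_0$, the image of $\Phi_4$ is zero. So $\Phi_4\subset\Phi^2$, and $\Gal(L_3/K\kbar)=\Phi/\Phi^2$.
\end{proof}

\subsection{The obstruction $\dm2$ and points of the conic}\label{sub:d2}

The next statement follows from Ellenberg's formula $\dm2(b,a)=\{b,a\}$. Here is a direct proof.

\begin{proposition}\label{prop:delta2}
If $\dm2(b,a)=0$, then $bu^2+aw^2=1$ for some $u,w\in k^\ast$.
\end{proposition}

\begin{proof}
The polynomial $T^4-2T^2+t$ is separable for $t\neq0,1$, so its roots $\pm r,\pm r'$ lie in $\Omega$. Label them so that $r^2=1+\sqrt{1-t}$ and $rr'=\sqrt t$. The group $\pi_1(X)$ acts on $r,r'$ by signed permutations. These form a dihedral group of order $8$, whose squares lie in its center $\{\pm1\}$. Thus $\Phi_3$ acts trivially, and $r,r'\in L_2$. The ratio $h=r/r'$ satisfies $\kbar(h)=K\kbar$, because
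\[
h+h^{-1}=2/\sqrt t,\qquad h-h^{-1}=2\sqrt{1-t}/\sqrt t.
\]

A section $s$ as in Lemma~\ref{lem:sections} makes $G_k$ act semilinearly on the plane $\kbar r\oplus\kbar r'$. By Hilbert 90 for $\mathrm{GL}_2$ \cite[X \S1]{LF}, this plane has an invariant basis $e,e'$. The function $e/e'$ is a M\"obius transform of $h$, so it has degree $1$ on $C_{\kbar}$. As $s(G_k)$ fixes $K$, it restricts to $\Gal(K\kbar/K)$, and so $e/e'\in K$. Therefore $C\cong\proj^1_k$, and $C$ has a $k$-point outside $D$.
\end{proof}

\subsection{The obstruction $\dm3$ as a pair of linear equations}\label{sub:d3}

\begin{proposition}\label{prop:delta3}
Suppose that $bu^2+aw^2=1$ with $u,w\in k^\ast$. Then $\dm3(b,a)=0$ if and only if there is $\lambda\in k^\ast$ such that
\begin{equation}\label{eq:system}
\{\lambda,-b\}=\{u,a\}\quad\text{and}\quad\{\lambda,-a\}=\{w,b\}.
\end{equation}
\end{proposition}

\begin{proof}
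An automorphism fixing $k$, $\xi$ and $\eta$ fixes $K$. By Lemmas~\ref{lem:sections} and~\ref{lem:kummer}, the question is whether
\[
1\to M\to\Gal(L_3/K)\to G_k\to1
\]
has a section fixing $\xi$ and $\eta$.

The extension $L_3/K$ is unramified at the $k$-point $P=(u,w)$, and a place above $P$ has residue field $\kbar$. Its decomposition group thus maps isomorphically to $G_k$, giving a section $s_P$. The residues of $\xi$ and $\eta$ at this place are square roots of $u$ and $w$, so $s_P$ acts on $\xi$ and $\eta$ through the characters $\{u\}$ and $\{w\}$.

An arbitrary section is $g\mapsto m_g\,s_P(g)$, where $m:G_k\to M$ is a cocycle. Write the three characters making up $N\circ m$ as $(\{c_0\},\{c_1\},\{c_\infty\})$. By Lemma~\ref{lem:kummer}, the section acts on $\xi$ through $\{uc_0/c_\infty\}$ and on $\eta$ through $\{wc_1/c_\infty\}$. It fixes both if and only if
\begin{equation}\label{eq:triple}
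N\circ m=(\{\lambda u\},\{\lambda w\},\{\lambda\})\quad\text{for some }\lambda\in k^\ast.
\end{equation}

A triple of characters $(\{c_i\})_i$ lifts to a cocycle $m$ exactly when the boundary map of \eqref{eq:ses} kills it. To compute this map, let $e_i$ be the indicator function of one point of $D_i$, and $\mathbf 1_i$ that of $D_i$. Then $ge_i-e_i=\{d_i\}(g)\mathbf 1_i$. The cochain $n_g=\sum_i\{c_i\}(g)e_i$ lifts the triple, and
\[
n_g+g\,n_{g'}-n_{gg'}=\sum_i\{d_i\}(g)\,\{c_i\}(g')\,\mathbf 1_i .
\]
So the boundary is the class of $(\{c_i,d_i\})_i$ in
\[
\rH^2(G_k,M_0)=\rH^2(G_k,\Z/2)^3/\text{diagonal},
\]
the equality holding because the diagonal is a direct summand of the trivial module $(\Z/2)^3$. It vanishes when the three symbols $\{c_i,d_i\}$ agree, and only then. Hence \eqref{eq:triple} can be achieved if and only if, for some $\lambda\in k^\ast$,
\begin{equation}\label{eq:three}
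\{\lambda u,a\}=\{\lambda w,b\}=\{\lambda,-ab\}.
\end{equation}
Subtracting the third symbol from each of the other two gives \eqref{eq:system}.
\end{proof}

\section{Evaluating $\dm3$}\label{sec:eval}

It remains to decide when \eqref{eq:system} has a solution. We treat local fields in \ref{sub:local} and number fields in \ref{sub:global}.

\subsection{The local obstruction}\label{sub:local}

One identity will remove $u$ and $w$ from the answer.

\begin{lemma}\label{lem:squares}
If $r,s\in k^\ast$ and $r^2+s^2\neq0$, then $\{2rs,\,r^2+s^2\}=0$.
\end{lemma}

\begin{proof}
Apply (A) to $2rs\cdot1^2+(r^2+s^2)\cdot1^2=(r+s)^2$.
\end{proof}

\begin{theorem}\label{thm:local}
Let $k$ be a finite extension of $\Q_p$, for any prime $p$, and let $(b,a)\in k^\ast\times k^\ast$ satisfy $\dm2(b,a)=0$. Then $\dm3(b,a)\neq0$ exactly when at least one of these conditions is met:
\begin{itemize}
\item[(i)] $\{-b\}=0$ and $\{2\sqrt{-b},\,a\}\neq0$;
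\item[(ii)] $\{-a\}=0$ and $\{2\sqrt{-a},\,b\}+\{2,a\}\neq0$;
\item[(iii)] $\{b\}=\{a\}$ and $\{2\sqrt b\sqrt a,\,a\}\neq0$.
\end{itemize}
\end{theorem}

\begin{remark}
The proof works for every choice of the square roots, so the conditions do not depend on these choices. It also shows that the term $\{2,a\}$ in (ii) is zero. We keep that term to match the statement in \cite{W}.
\end{remark}

\begin{proof}
Choose $u,w$ by Proposition~\ref{prop:delta2}. In particular $\{b,a\}=0$ by (A). By (B), the maps $\{\lambda\}\cup(-)$ are all the linear forms on $\rH^1(G_k,\Z/2)$. So by Proposition~\ref{prop:delta3}, $\dm3(b,a)=0$ if and only if some linear form sends $\{-b\}$ to $\{u,a\}$ and $\{-a\}$ to $\{w,b\}$. There is no such form precisely when the two vectors satisfy a linear relation that the two prescribed values do not. Over $\Z/2$, the possibilities are:
\begin{itemize}
\item[(i$'$)] $\{-b\}=0$ and $\{u,a\}\neq0$;
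\item[(ii$'$)] $\{-a\}=0$ and $\{w,b\}\neq0$;
\item[(iii$'$)] $\{b\}=\{a\}$ and $\{u,a\}+\{w,b\}=\{uw,a\}\neq0$.
\end{itemize}
We match these with (i)--(iii) by applying Lemma~\ref{lem:squares} to the equation of the conic.

If $-b=\beta^2$ with $\beta\in k$, then $aw^2=1+(\beta u)^2$. Thus $\{2\beta u,a\}=0$, that is, $\{u,a\}=\{2\beta,a\}$.

If $-a=\alpha^2$ with $\alpha\in k$, then in the same way $\{w,b\}=\{2\alpha,b\}$. Moreover $\{2,a\}=\{2,-1\}=0$ by (A), since $2-1=1$.

If $ab=\gamma^2$ with $\gamma\in k$, then $a=(\gamma u)^2+(aw)^2$. Thus $\{2\gamma auw,a\}=0$. As $\{a,a\}=\{b,a\}=0$, this says $\{uw,a\}=\{2\gamma,a\}$.
\end{proof}

\subsection{The global obstruction}\label{sub:global}

Over a number field, \eqref{eq:system} asks for an element with prescribed Hilbert symbols. The classical argument for that problem \cite[Exercise 2.16]{CF} gives the following.

\begin{corollary}\label{cor:global}
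Let $k$ be a number field. Then $\dm3(b,a)=0$ over $k$ if and only if $\dm3(b,a)=0$ over every completion $k_v$.
\end{corollary}

\begin{proof}
A lift over $k$ restricts to a lift over each $k_v$. Conversely, suppose that all the local obstructions vanish. By Proposition~\ref{prop:delta2}, $C$ has a point over each $k_v$, so $C\cong\proj^1_k$ by the Hasse principle for conics. Choose $u,w\in k^\ast$ with $bu^2+aw^2=1$. By Proposition~\ref{prop:delta3}, \eqref{eq:system} has a solution $\lambda_v$ in each $k_v^\ast$. We may take $\lambda_v=1$ for almost all $v$, since the right-hand sides vanish at almost all $v$.

Let $E=k(\sqrt{-b},\sqrt{-a})$, and write $(\ ,\ )_v\in\{\pm1\}$ for the Hilbert symbol. The Artin symbol of the id\`ele $(\lambda_v)$ in $\Gal(E/k)$ multiplies $\sqrt{-b}$ by
\[
\prod_v(\lambda_v,-b)_v=\prod_v(u,a)_v=1,
\]
and it fixes $\sqrt{-a}$ for the same reason. The kernel of the Artin map is the product of $k^\ast$ and the norms of id\`eles of $E$ \cite[VII \S5]{CF}. So $(\lambda_v)$ is the product of some $\lambda\in k^\ast$ and such a norm. Local norms from $E$ pair trivially with $-b$ and $-a$, so $\lambda$ solves \eqref{eq:system} over every $k_v$. By (A) and the Hasse principle in the Brauer group, it solves \eqref{eq:system} over $k$, and Proposition~\ref{prop:delta3} applies.
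\end{proof}

\begin{example}
Let $k$ be any field of characteristic $0$, and let $(b,a)=(-c^3,c)$ with $c\in k-\{0,\pm1\}$. Take
\[
u=\frac{c-1}{2c^2},\qquad w=\frac{c+1}{2c},\qquad\lambda=2c.
\]
Then $bu^2+aw^2=1$. The three symbols in \eqref{eq:three} are $\{1-c^{-1},c\}$, $\{1+c,-c^3\}$ and $\{2c,c^4\}$, and each is zero by (A). Hence $\dm3(-c^3,c)=0$. For $k=\Q$ and $c$ a prime congruent to $5$ mod $8$, this vanishing is proved in \cite[\S12.5.5]{W}.
\end{example}

\end{document}
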